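# Topological Mixing with One Thin Rod

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single stirring rod traces a trivial braid, so its braid guarantees no stretching. Gouillart, Thiffeault and Finn used ghost rods to explain the entropy seen in simulations of one-rod Stokes flows. They conjectured that a figure-eight path always gives entropy above 0.96. We settle this conjecture for circular containers. For a rod of radius $a$ on a path of length $L$ in a container of radius $R$, the answer depends on $\Lambda=L/(a\log(R/a))$. The entropy is at most a constant times $\Lambda$, so the conjecture fails for every path and rod once the container is large enough. When $\Lambda$ is large, every path with a crossing has entropy at least $\log4$. For their own path the thin-rod bound exceeds 1.89, above the value 1.76 obtained from its islands. Crossings are not necessary: a simple closed path gives a thin-rod bound above 1.21 unless it is a streamline of its own mean flow.

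## I. Introduction

Very viscous fluids mix well only if stirring stretches material lines quickly. Aref [1] showed that a simple time-periodic flow can do this through chaotic advection. Boyland, Aref and Stremler [2] then found that stretching can be guaranteed in advance. If three or more rods trace a pseudo-Anosov braid, the entropy of that braid is a lower bound on the topological entropy of the flow.

This argument says nothing about one rod. Gouillart, Thiffeault and Finn [3] extended it by letting islands and periodic orbits act as additional *ghost rods*. For a figure-eight path they found two islands whose braid with the rod has entropy $\log(3+2\sqrt2)\approx1.76$. They also found a period-3 orbit with entropy $\log\frac{3+\sqrt5}{2}\approx0.96$. They conjectured that this last number is a lower bound for all Stokes flows driven by a rod on a figure-eight.

Later work has developed the description by ghost rods [4]. Alves and Meiwes [5] proved that braids of periodic orbits approximate the entropy of a smooth surface diffeomorphism arbitrarily well. In a given one-rod flow, however, the orbits have had to be found numerically. We know of no earlier proof of a positive bound for these protocols from the path alone.

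Here we prove such bounds, and determine up to constants when the conjecture holds. We do not look for periodic orbits. Our ghost rods are particles that the rod has dragged and then dropped. Each is used for a bounded number of periods, during which its position can be computed, and is then replaced.

Section II states the results and derives the velocity field. Section III constructs the ghost rods. Section IV counts the strands of a material line and treats examples. Section V discusses the results and their limits.

## II. Stokes Flow and a Single Rod

### A. Protocols and Main Results

We identify the plane with $\mathbb C$ and write a dot for the real scalar product. The centre of the rod follows a closed path $\gamma(t)$ of length $L$. Stokes flow does not depend on the rate of stirring, so we take $U=\dot\gamma$ to be a unit vector, and we assume that it is Lipschitz in $t$.

The path has finitely many self-intersections. Each is a *crossing*: a double point where each branch passes from one side of the other to the opposite side. The branches may be tangent there, as they are in the two-circle figure-eight of [3].

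The rod has radius $a$ and translates without rotating. The container is the disk $|x|<R$, and there is no slip on either boundary. We fix $R_0>\max|\gamma|$ and assume $R\ge R_0$ and $a\le a_0R$, with $a_0$ small. Constants may depend on $\gamma$ and $R_0$, but not on $a$ or $R$. Let $h$ be the topological entropy of the period map $f$, and put

$$\Lambda=\frac{L}{a\log(R/a)}.$$

**Theorem 1.**

(a) *For every path, $h\le C\Lambda$.*

(b) *If the path has a crossing, there is a $\Lambda_0$ such that $h\ge\log4$ whenever $\Lambda\ge\Lambda_0$.*

Since $\log4\approx1.39$, the conjecture holds for every figure-eight and container if the rod is thin enough. It fails for every figure-eight and rod if the container is large enough.

The finer bounds involve a mean flow. Let $w$ be the winding number of $\gamma$, and define

$$g(z,c)=\log\left|\frac{z-c}{1-\bar cz}\right|+\frac{1-|z|^2}{2}\,\mathrm{Re}\,\frac{1+\bar cz}{1-\bar cz},$$

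$$\Psi_R(x)=2\int w(x')\,g\Big(\frac xR,\frac{x'}R\Big)\,d^2x',\qquad \Psi_\infty(x)=2\int w(x')\log|x-x'|\,d^2x'. \tag{1}$$

These $C^1$ functions will be the stream functions of the mean flow. Its component across the path is the *drift*

$$v_R(t)=\frac{d}{dt}\Psi_R(\gamma(t)).$$

A crossing is *nondegenerate* if the drift does not vanish identically on any interval that begins or ends at one of the two crossing times.

**Theorem 2.** *Let $\Lambda\to\infty$ and $R\to R_*\in[R_0,\infty]$, and write $v=v_{R_*}$.*

(a) *Suppose that $\gamma$ is simple and that $v$ changes sign at least $N$ times per period, with $N\ge2$ even. Then*

$$\liminf h\ge N\log\mu_N,\qquad\text{where }\mu_N>1\text{ solves }(\mu-1)(\mu^N-1)=2 .$$

*In particular, $\liminf h\ge2\log\mu_2>1.21$ unless $\Psi_{R_*}$ is constant on $\gamma$.*

(b) *Suppose that $\gamma$ has exactly one crossing, and that it is nondegenerate. Then*

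$$\liminf h\ge2\log\mu_*>1.89,$$

*where $\mu_*\approx2.584$ is the root greater than 1 of $\mu^5-\mu^4-4\mu^3-\mu+1$.*

We use two standard facts. A Lipschitz map of a compact surface has entropy at most twice the logarithm of its Lipschitz constant, when that constant is at least 1 [6]. By Yomdin's theorem [7,8], if a smooth compact curve lies in a compact invariant set of a $C^\infty$ map, its length grows at an exponential rate no larger than the entropy of that set. This applies to $f$, because the velocity field below extends smoothly across the boundaries.

### B. The Velocity Field

The flow between eccentric cylinders is classical, and Finn and Cox [9] gave it for this mixer. We derive it in a form that gives uniform error bounds. Put

$$\varepsilon=\frac1{\log(R/a)-1},\qquad z=\frac xR,\qquad c=\frac{\gamma(t)}R,\qquad r=|x-\gamma(t)|,\qquad E=-iU.$$

With $\zeta_c=(z-c)/(1-\bar cz)$, define

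$$G_F(z,c)=F\cdot\Big[(z-c)\log|\zeta_c|+\tfrac12(1-|z|^2)(\zeta_c+c)\Big]. \tag{2}$$

**Lemma 1.** *The fluid velocity satisfies $|\nabla u|\le C\varepsilon/a$, and*

$$u=i\nabla_zG_F(z,c)+O\Big(\frac aR+\frac{\varepsilon a^2}{r^2}\Big),\qquad F=-\varepsilon E+O\Big(\varepsilon^2|c|^2+\frac{a^2}{R^2}\Big).$$

*Proof.* Rescale so that $R=1$, and write $u=i\nabla\psi$. Choose $p$ and $b$ so that $\zeta=\zeta_p$ maps the rod onto $|\zeta|\le b$. Then $p=c+O(a^2)$ and $b=a(1+O(a^2))/(1-|c|^2)$. Put $q=|\zeta|$ and $m=|1-\bar pz|^2/(1-|p|^2)$, so that $m(1-q^2)=1-|z|^2$.

We have $1/m=|1+\bar p\zeta|^2/(1-|p|^2)$ and $(z-p)/m=\zeta+pq^2$. The real affine functions of $z$ are therefore exactly

$$Q=m(\alpha+\beta\cdot\zeta+\delta q^2),\qquad \delta=\beta\cdot p-\alpha|p|^2,$$

and $Q$ has gradient $F=\beta-2\alpha p$. Take

$$\psi=Q\log q+\tfrac12(1-|z|^2)\Big[\alpha+\delta+\beta\cdot\zeta+\frac{b^2}{1+b^2}\,\beta\cdot\Big(\frac1{\bar\zeta}-\zeta\Big)\Big]. \tag{3}$$

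The bracket is the real part of a single-valued holomorphic function in the fluid. It follows that $\Delta\psi$ is too. Thus $\psi$ is a Stokes flow with single-valued pressure. Moreover,

$$\begin{aligned}\frac\psi m={}&\Big[(\alpha+\delta q^2)\log q+\tfrac12(\alpha+\delta)(1-q^2)\Big]\\&+(\beta\cdot\zeta)\Big[\log q+\tfrac12(1-q^2)+\frac{b^2(1-q^2)^2}{2(1+b^2)q^2}\Big].\end{aligned}$$

Both brackets vanish together with their first derivatives at $q=1$, which gives no slip on the wall. At $q=b$ the second bracket has zero derivative and value $-D$, where

$$D=\log\frac1b-\frac{1-b^2}{1+b^2}=\frac1\varepsilon+O(|c|^2+a^2).$$

No slip on the rod requires $\psi$ to agree to first order on $q=b$ with an affine function of gradient $E$. Call the coefficients of that function $\alpha',\beta',\delta'$. The conditions are

$$\begin{gathered}\beta'=-D\beta,\qquad \beta'-2\alpha'p=E,\\ \alpha(1-b^2)=2b^2(\delta'-\delta\log b),\\ \alpha'+\delta'b^2=(\alpha+\delta b^2)\log b+\tfrac12(\alpha+\delta)(1-b^2).\end{gathered}$$

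The second line gives $\alpha=O(b^2)(|\alpha'|+|\beta'|)$. The third then gives

$$\alpha'=-\frac{\beta'\cdot p}{2D}+O(b^2|\log b|)(|\alpha'|+|\beta'|).$$

For small $b$ this linear system therefore has a unique solution, with $\alpha=O(b^2)$ and $\beta'=E+O(|p|^2/D+b^2|\log b|)$. This gives the estimate for $F$.

If we set $\alpha=0$ and omit the last term in the bracket of (3), we obtain $G_F(z,p)$. The remaining terms have gradient $O(a^2/r+\varepsilon a^2/r^2)$ and second derivatives $O(a^2/r^2+\varepsilon a^2/r^3)$. The second derivatives of $G_F$, in either variable, are $O(\varepsilon/r)$, so we may replace $p$ by $c$. Both estimates on $u$ now follow from $r\ge a$. ∎

*Proof of Theorem 1(a).* Gronwall's inequality gives $\|Df\|\le\exp(CL\varepsilon/a)$. Hence $h\le2CL\varepsilon/a\le C'\Lambda$. ∎

### C. The Thin-Rod Limit

When $\Lambda$ is large, the fluid is nearly at rest in a suitable frame, except very close to the rod.

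**Lemma 2.** *Let $\Lambda\to\infty$ and $R\to R_*$. After a time-periodic affine change of coordinates fixing $\gamma(t)$, there is a parameter $\eta\to0$ with the following properties. The rod has radius $o(\eta^2)$. Uniformly in a fixed neighbourhood of the path, for $r\ge\eta^2/2$,*

$$u(x,t)=\eta S(x,t)+o(\eta)(1+|\log r|). \tag{4}$$

*Here $S$ is a fixed $L$-periodic field, continuous for $x\ne\gamma(t)$, with*

$$|S|\le C(1+|\log r|),\qquad\int_0^LS(x,t)\,dt=i\nabla\Psi_{R_*}(x). \tag{5}$$

*Proof.* If $R_*<\infty$, keep the coordinates and take $\eta=\varepsilon$. Lemma 1 gives (4) with $S=-i\nabla_zG_E(x/R_*,\gamma(t)/R_*)$. The $\partial_c$ derivative of the bracket in (2) is

$$-\log|\zeta_c|-\tfrac12(1-|z|^2)\Big[\frac1{1-c\bar z}+\frac1{1-\bar cz}-1\Big]=-g(z,c).$$

Its divergence in $c$ is therefore $-2g$. Since $E$ is the right-hand normal to the path, the divergence theorem gives (5).

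Now let $R_*=\infty$, and put $e=(x-\gamma)/r$. For bounded $x$,

$$\nabla_zG_F=F\log(r/R)+(F\cdot e)e+\tfrac12F+O(|F|/R^2).$$

Use $\log(r/R)=\log(r/a)-1/\varepsilon-1$ and $i(E\cdot e)e=U-(U\cdot e)e$. For bounded $r\gg a$, Lemma 1 gives

$$u=U-\varepsilon\Big[U\log\frac ra+\frac U2-(U\cdot e)e\Big]+o(\varepsilon). \tag{6}$$

Since $\varepsilon/a\to\infty$, the equation $e^M/M=\varepsilon/a$ has a root $M\to\infty$. Put $\ell=\varepsilon M=ae^M$ and $\eta=1/M$. The function $s-\varepsilon\log(s/a)$ increases for $s>\varepsilon$, vanishes at $s=\ell$, and is nonnegative at $s=1$ for large $R$. Hence $\ell\le1$.

In the coordinates $X=\gamma+(x-\gamma)/\ell$, the rod has radius $e^{-1/\eta}$ and the velocity is $U+(u-U)/\ell$. By (6), this velocity has the form (4) with

$$\begin{aligned}S&=-U\log|X-\gamma|-\tfrac12U+(U\cdot e)e\\&=-i\nabla\big(E\cdot(X-\gamma)\log|X-\gamma|\big)+\tfrac12U .\end{aligned}$$

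The last term has zero time average. The divergence theorem again gives (5). ∎

The change of coordinates conjugates the period map, so it preserves $h$. From now on we work in these coordinates and use only (4) and (5).

## III. Temporary Ghost Rods

### A. Motivation

A thin rod catches a material line lying across its path and draws it out into a loop. The two sides of the loop trail along the path. If the rod later cuts across this trail, it catches every strand in it and draws out two new strands for each.

This happens at a crossing of the path, but it also happens on a simple path. The mean flow moves the trail sideways by about $\eta v$ per period. Where $v$ changes sign, the old trail passes from one side of the path to the other, and the rod has to cross it.

To make this precise, we use coordinates $x=\gamma(s)+iU(s)y$. They are bi-Lipschitz in a thin tube about any embedded arc of the path. For a particle near the rod, or in the tube that the rod is traversing, put $\xi=s-t$. Thus $\xi>0$ ahead of the rod and $y>0$ on its left.

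Let $\rho=\eta^2$. The *core* is the square $|\xi|,|y|\le\rho$ around the rod. A particle outside the core is *free*. By (4), a free particle has speed $O(\eta|\log\eta|)$, so almost everywhere in time

$$\dot\xi=-1+o(1),\qquad\dot y=o(1). \tag{7}$$

Suppose that a particle has entered the core. By (7), it stays in the box $-2\rho\le\xi\le\rho$, $|y|\le2\rho$ until it reaches $\xi=-2\rho$, if it ever does. At that moment we say that it is *shed*. It then continues to recede from the rod. We need no information about the motion inside the core.

All $o(1)$ terms below refer to $\eta\to0$. By periodicity, they do not depend on the period in which an event occurs.

### B. Shed Particles as Ghost Rods

**Lemma 3.** *Fix an integer $K$ and a time $\tau$ such that $\gamma(\tau)$ is not a crossing and $v(\tau)\ne0$. For small $\eta$, a particle shed at time $\tau$ remains free, and within $o(1)$ of $\gamma(\tau)$, for the next $K$ periods. At times $\tau+kL+o(1)$, with $1\le k\le K$, it satisfies*

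$$y=k\eta\,v(\tau)+o(\eta). \tag{8}$$

*Proof.* The particle starts within $O(\rho)$ of $\gamma(\tau)$. As long as it is free, it stays within $o(1)$ of that point, and its velocity relative to the rod is $-U+o(1)$.

On each time interval of a small fixed length, one component of this relative velocity is at least $1/2$. The total time spent with $r\le\sigma$ is therefore $O(\sigma)$. The integral of $1+|\log r|$ over those times is $O(\sigma|\log\sigma|)$. The same bounds hold for the stationary point $\gamma(\tau)$.

At the remaining times we use the uniform continuity of $S$. Letting $\eta\to0$ and then $\sigma\to0$ in (4), we obtain

$$x(t)=\gamma(\tau)+\eta\int_\tau^tS(\gamma(\tau),t')\,dt'+o(\eta)$$

up to the first return to the core.

Since $\gamma(\tau)$ is not a crossing, a return can occur only at a time $\tau+kL+o(1)$. The case $k=0$ is excluded by (7). For $k\ge1$, equation (5) and the identity $(iU)\cdot(i\nabla\Psi_{R_*})=v$ give (8). Thus $|y|\gg\rho$, and there is no return. ∎

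### C. Material Lines Caught by the Rod

A *window* is a closed time interval $J$, taken modulo $L$, on which $\gamma$ is injective. Each traversal of it is a *pass*. A particle that stays free during a pass goes by on the left or on the right, according to the sign of $y$ when $\xi=0$.

Let $I$ be a closed interval in the interior of $J$, with right endpoint $\tau$. Let $Z$ be a fixed compact set in the open tube over the interior of $I$. Consider a material arc $A$ that is within $o(1)$ of $Z$ at the start of a pass, and whose endpoints stay free during the pass.

For each particle of $A$, let $T$ be the first time at which $\xi=-2\rho$, with $T=\infty$ if there is none. A particle that enters the core is followed in the coordinates around the rod, even after the pass has ended.

**Lemma 4.** *For small $\eta$ the following hold.*

(a) *The function $T:A\to\mathbb R\cup\{\infty\}$ is continuous, and $T<\tau$ at both endpoints. Every particle with $\tau\le T<\infty$ is shed at time $T$. Every particle with $T\le\tau$ ends the pass within $o(1)$ of $Z\cup\gamma(I)$.*

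(b) *If the endpoints go by on opposite sides, then $T=\infty$ somewhere on $A$.*

*Proof.* (a) By (7), the line $\xi=-2\rho$ is always crossed strictly from front to back. Continuous dependence on initial conditions therefore makes $T$ continuous where it is finite. If $T=\infty$ for one particle, then nearby particles have $\xi>-2\rho$ on any prescribed finite time interval. So $T$ is continuous there too.

A particle that stays free moves by $o(1)$. Its value of $T$ is within $o(1)$ of its initial $s$-coordinate, and is thus less than $\tau$.

Every other particle enters the core at a time within $o(1)$ of its initial $s$-coordinate. If $T$ is finite, the particle is shed at time $T$, within $O(\rho)$ of $\gamma(T)$. If $T\le\tau$, it is free for the rest of the pass. This proves (a).

(b) Suppose that $T$ is finite on all of $A$. Each trajectory, stopped at time $T$, runs from the half-plane $\xi>0$ to the line $\xi=-2\rho$. It avoids the origin, which is the centre of the rod.

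Follow a continuous branch of $\arg(\xi+iy)$ starting in $(-\pi/2,\pi/2)$. It ends in $(\pi/2,3\pi/2)+2\pi k$ for some integer $k$. By (a), $k$ is continuous along $A$, and hence constant. But $k=0$ for a free particle going by on the left, and $k=-1$ for one going by on the right. This is a contradiction. ∎

If $T$ reaches $\tau$ on $A$, we say that $A$ is *cut*. Starting from each endpoint, follow $A$ to the first point where $T=\tau$. The two resulting subarcs are the *remnants*. They end the pass within $o(1)$ of $Z\cup\gamma(I)$, and each has a new endpoint shed at time $\tau$.

In case (b), continue from each new endpoint up to, but excluding, the first point where $T=\infty$. This gives two disjoint arcs, which we call *legs*.

On a leg, $T$ is continuous and takes every value in $[\tau,\infty)$. For any later time interval $I_0$, the leg therefore contains a subarc whose particles are all shed during $I_0$, and whose endpoints are shed at the two ends of $I_0$. We choose one such subarc and call it a *strand born in $I_0$*. Strands taken from one leg in disjoint time intervals are disjoint.

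If $I_0$ lies inside a window, the strand is within $o(1)$ of $\gamma(I_0)$ at the end of that pass. This error does not depend on how long the leg has been carried. Errors therefore do not accumulate from one generation of strands to the next.

## IV. Bounding the Topological Entropy with Ghost Rods

### A. Counting Strands

We count catches at two kinds of *site*. Each has a pair of *partner* windows $J,J'$.

- A *reversal site* has $J=J'$. The window contains no crossing time. Its interior contains an interval $I_0=I_0'$ at whose ends $v$ has opposite signs.
- A *crossing site* has two short windows around the two times of one crossing. They contain no other crossing times.

Fix $K$. At each site choose closed intervals $I_0\subset\dots\subset I_{2K}$ in the interior of $J$, and $I'_0\subset\dots\subset I'_{2K}$ in the interior of $J'$. We require that

$$Z_k=\gamma(I_k)\cup\gamma(I_k')$$

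lie in the open tubes over the interiors of both $I_{k+1}$ and $I'_{k+1}$.

At a reversal site, take $I_k=I_k'$ and enlarge $I_0$ by small steps. At a crossing site, choose the intervals from the outside in, shrinking them about the crossing times. The ends of $\gamma(I_0')$ then lie on opposite sides of the branch $\gamma(J)$, and vice versa. At a reversal site or a nondegenerate crossing, we can also arrange that $v\ne0$ at every endpoint.

**Lemma 5.** *At a reversal site or a nondegenerate crossing, and for small $\eta$, a strand born in $I_0'$ contains $2K$ disjoint legs, two created at each of the next $K$ passes through $J$. At an arbitrary crossing the same is true with $K=1$. The roles of $J$ and $J'$ may be exchanged.*

*Proof.* Consider first an arbitrary crossing with $K=1$. The rod stays at a fixed positive distance from the new strand between the end of its birth pass and the next pass through $J$. The strand therefore moves by $o(1)$. Its endpoints are at a fixed distance from $\gamma(J)$, on opposite sides, so Lemma 4(b) gives two legs.

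In the other cases, call a particle a *ghost* if it was shed at an endpoint $\tau$ of one of the chosen intervals. Apply Lemma 3 for $K+2$ periods. A ghost stays free during this time, and in every later pass through $J$ it goes by on a side that depends only on $\tau$ modulo $L$:

- If $\tau\in J$, the side is given by the sign of $v(\tau)$.
- Otherwise, it is the side of $\gamma(J)$ on which $\gamma(\tau)$ lies.

We call this the side of the ghost.

We claim that, after $k$ further passes through the site, the strand has a subarc within $o(1)$ of $Z_k$ whose endpoints are ghosts of opposite sides. For $k=0$, the strand itself has this property.

Between passes through the site, the rod is at a fixed positive distance from $Z_k$, so the subarc moves by $o(1)$. At the next pass, apply Lemma 4 with $Z=Z_k$ and with $I=I_{k+1}$ or $I'_{k+1}$, as appropriate.

If the subarc is not cut, keep it. If it is cut, the new endpoints of its two remnants are shed at the same time, so they are ghosts of the same side. One remnant therefore has endpoints of opposite sides, and we keep that one. In either case the arc kept is within $o(1)$ of $Z_{k+1}$. This proves the claim.

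Whenever the pass is through $J$, Lemma 4(b) also creates two legs. They meet the remnants only at endpoints, and all later legs lie in the interior of the remnant kept. The legs are therefore disjoint. Finally, the next $K$ passes through $J$ occur among the next $2K$ passes through the site. ∎

Now choose sites with disjoint windows, $n$ windows in all. Start with a short material segment across the path, away from the crossings. By Lemma 4, the rod catches it and creates two legs.

Number the subsequent passes through the chosen windows by $j=1,2,\dots$. From each existing leg take one strand at every later pass. From each strand take the legs given by Lemma 5.

Let $\nu_j$ be the number of legs created before pass $j$, with $\nu_1=2$ and $\nu_j=0$ for $j\le0$. This is also the number of strands born in pass $j$. If $j^*$ is the last pass before $j$ through the partner window, then

$$\nu_{j+1}=\nu_j+2\sum_{k=0}^{K-1}\nu_{j^*-kn}. \tag{9}$$

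No strand is counted twice. The strands taken from one leg are disjoint, and so are the legs taken from one strand. Two strands are consequently disjoint unless one descends from the other, in which case they are born in different passes.

At the end of pass $j$, the material line thus contains $\nu_j$ disjoint strands. Each has diameter bounded below independently of $j$. For fixed $a$ and $R$, flowing for part of a period changes lengths by a bounded factor. Yomdin's theorem gives

$$h\ge\limsup_{j\to\infty}\frac nj\log\nu_j \tag{10}$$

for all sufficiently small $\eta$.

### B. The Lower Bounds

*Proof of Theorem 1(b).* If the statement were false, there would be a sequence with $\Lambda\to\infty$ and $h<\log4$. Passing to a subsequence, we may assume that $R\to R_*\in[R_0,\infty]$, so Lemma 2 applies.

Use one crossing site and $K=1$. Then $n=2$, and (9) reads $\nu_{j+1}=\nu_j+2\nu_{j-1}$. Its solution grows like $2^j$. By (10), $h\ge\log4$ far enough along the sequence, a contradiction. ∎

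For Theorem 2 we let $K$ grow.

**Lemma 6.** *Suppose that every chosen site is a reversal site or a nondegenerate crossing. Let $\lambda>1$, and let $\phi_j>0$, $j\in\mathbb Z$, satisfy*

$$\phi_{j+n}=\lambda\phi_j,\qquad\phi_{j+1}=\phi_j+\frac{2\lambda}{\lambda-1}\,\phi_{j^*}. \tag{11}$$

*Then $\liminf h\ge\log\lambda$.*

*Proof.* The last term in (11) equals $2\sum_{k\ge0}\phi_{j^*-kn}$. Fix $0<\theta<1$. For sufficiently large $K$,

$$\theta\phi_{j+1}\le\phi_j+2\sum_{k=0}^{K-1}\phi_{j^*-kn}$$

for all $j$, since only $n$ distinct inequalities are involved.

It follows that $\theta^j\phi_j$ is a subsolution of (9). Choose $\kappa>0$ so that $\nu_j\ge\kappa\theta^j\phi_j$ for $1\le j\le Kn+1$. By induction this holds for all $j\ge1$. Equation (10) gives $h\ge\log(\lambda\theta^n)$ for small $\eta$. Now let $\theta\to1$. ∎

*Proof of Theorem 2(a).* Choose $N$ times per period at which $v$ has alternating signs. Shortening the intervals between them slightly gives $N$ disjoint reversal sites. Here $n=N$ and $j^*=j-N$.

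The sequence $\phi_j=\mu^j$, with $\lambda=\mu^N$, solves (11) exactly when $\mu=1+2/(\mu^N-1)$. This is the stated equation.

If $\Psi_{R_*}$ is not constant on $\gamma$, then $v$ has zero mean and is not identically zero, so we can take $N=2$. The equation becomes $\mu^3=\mu^2+\mu+1$, whose real root is $\mu_2\approx1.839$. ∎

*Proof of Theorem 2(b).* The crossing divides the path into two loops. On each loop $v$ has zero integral, because the loop starts and ends at the same point. By nondegeneracy, $v$ is not identically zero there. Each open loop therefore contains a reversal site.

Add the crossing site, with windows short enough to be disjoint from these two. Then $n=4$, and the passes alternate between the two types. We have $j^*=j-2$ at the crossing and $j^*=j-4$ at a reversal site.

Look for a solution with $\phi_{j+2}=\mu\phi_j$ and $\lambda=\mu^2$. By (11), a pass through the crossing multiplies $\phi_j$ by $1+2\mu/(\mu^2-1)$. A pass through a reversal site multiplies it by $1+2/(\mu^2-1)$. We therefore need

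$$\mu=\Big(1+\frac{2\mu}{\mu^2-1}\Big)\Big(1+\frac2{\mu^2-1}\Big).$$

The right side decreases from $\infty$ to 1 on $\mu>1$, so there is exactly one solution in that range. Clearing denominators gives the stated polynomial. It is negative at $2.58$, and $2\log2.58>1.89$. ∎

### C. Examples

**Off-centre circles.** Let $R_*$ be finite, and scale it to 1. Consider an anticlockwise circle with centre $c>0$ and radius $r_0$. The function $g$ is harmonic in its second argument away from the pole. The mean value property gives

$$\Psi(x)=2\pi r_0^2\,g(x,c)$$

on and outside the circle.

Put $x=c+r_0\omega$ with $|\omega|=1$. Then $g$ is a rational function of $\omega$ plus $-\log|1-c^2-cr_0\omega|$. Its analytic continuation in $\omega$ has a branch point at $(1-c^2)/(cr_0)$, so it is not constant. Every off-centre circle therefore has $\liminf h>1.21$.

For a concentric circle, the flow is steady in a rotating frame and has zero entropy [10]. Some exception in Theorem 2(a) is thus necessary.

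**Other simple paths.** Fraenkel's theorem [11] states that a bounded open set whose Newtonian potential is constant on its boundary is a ball. Hence $\Psi_\infty$ is nonconstant on every simple path other than a circle.

Choose two points of such a path where $\Psi_\infty$ differs. By (1), the difference of $\Psi_R$ between them is analytic in $R^{-2}$ on $[0,R_0^{-2}]$, and is nonzero at $0$. Every noncircular simple path therefore has $\liminf h>1.21$ for $R_*=\infty$, and for all but finitely many $R_*\ge R_0$.

If the path also has $d$-fold rotational symmetry about the centre, then $v$ has period $L/d$, and we can take $N=2d$. The bound $N\log\mu_N$ tends to infinity with $N$. Slightly corrugated circles can thus have arbitrarily large entropy when the rod is thin enough.

**The figure-eight of Ref. [3].** This path consists of two circles of radius $r_0$, centred at $\pm r_0$ and traversed in opposite senses. For finite $R_*$, again scaled to 1, we have on the path

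$$\Psi=\pm2\pi r_0^2\,[g(x,r_0)-g(x,-r_0)].$$

On the circle $x=r_0+r_0\omega$, the term $\log|x+r_0|$ has a branch point at $\omega=-2$. The other nonconstant logarithms branch only at $0$, at $\infty$, and where $\omega^{\pm1}$ equals $(1-r_0^2)/r_0^2$ or $-(1+r_0^2)/r_0^2$. Since $r_0<1/2$, none can cancel it.

So $\Psi$ is analytic and nonconstant on this circle, and by symmetry on the other. The same argument works for $R_*=\infty$, where the wall terms are absent. The crossing is nondegenerate, and $\liminf h>1.89$ for every size of this figure-eight.

**Lemniscates.** Let $\gamma$ be a smooth figure-eight whose branches cross at an angle $\vartheta\notin\{0,\pi\}$. Suppose that $\gamma(t_0-t)=-\gamma(t_0+t)$ at both crossing times $t_0$, as for a centred lemniscate.

Near the crossing, $\Psi$ is a smooth function plus the potentials of two smooth domains, one bounded by each branch. Each potential is $C^1$ and is smooth up to its boundary from either side. Its second normal derivative jumps there by $\pm4\pi$. Consequently $\dot v$ jumps by $\pm4\pi\sin^2\vartheta$ at $t_0$, and $v$ cannot vanish identically near $t_0$.

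The symmetry makes $\Psi$ odd, and hence makes $v$ even about $t_0$. The crossing is therefore nondegenerate, and again $\liminf h>1.89$.

## V. Discussion

We have shown that one rod in a Stokes flow has a guaranteed entropy, computable from its path, provided that $\Lambda$ is large. For paths with a crossing, this condition is also necessary, up to constants, for an entropy of order one. When $\Lambda$ is small, the fluid near the rod moves almost rigidly with it. The figure-eight conjecture of [3] then fails, and the period-3 braid proposed there cannot be present.

The argument draws on several earlier ideas. Thiffeault [12] used nonperiodic particles as topological obstacles. Counting the strands picked up at self-intersections is familiar from point-pushing among fixed obstacles, as studied by Dowdall [13] and by Boyland and Harrington [14]. Selecting subarcs that cross a region again and again is the method of topological horseshoes [15].

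The new step is to produce the obstacles from the Stokes equations themselves and to renew them indefinitely. The drift of these obstacles accounts for the entropy of simple paths, and for the improvement from 1.76 to 1.89 on a figure-eight. By the theorem of Alves and Meiwes [5], the flows above also contain periodic ghost rods whose braid entropies come arbitrarily close to $h$.

Three questions remain open. We have not computed $\Lambda_0$, so our results do not certify the particular rod radii simulated in [3]. We have not shown that the period-3 orbit of [3] exists for all large $\Lambda$. Finally, we do not claim that the bounds of Theorem 2 are the exact limiting entropies. A matching upper bound would require control of the folding inside the core.
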